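# Almost-2 approximations of 2-mode diameter and min-diameter in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkpatrick and Vassilevska Williams approximate the diameter of an undirected 2-mode graph within a factor 3 in near-linear time. They reach factor 2, with additive error, in time Õ(mn^{3/4}) if ω = 2. We obtain factor 2+ε, with additive error at most one edge weight, in time Õ(m/ε). We also reduce the time for factor 2 to Õ(m√n), without matrix multiplication. The factor 2+ε extends to directed 2-mode graphs in time Õ(m^{3/2}/ε). It extends to min-diameter in time Õ(m/ε), where the best known factor was 3. Finally, for any fixed number of undirected modes, we 3-approximate all eccentricities in near-linear time.

## 1. Introduction

A *k-mode graph* consists of k graphs (V,E₁), …, (V,E_k) on the same n ≥ 2 vertices, with m edges in total. We assume m ≥ n; otherwise read m+n for m. Edge weights lie in [0,M], and M = 1 for unweighted graphs.

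Let dᵢ be the distance in mode i, possibly infinite. Define

d(u,v) = minᵢ dᵢ(u,v),  ecc(u) = max_v d(u,v),  D = max_u ecc(u),  R = min_u ecc(u).

Here D is the *diameter* and R is the *radius*. The function d need not satisfy the triangle inequality. The *min-diameter* of a digraph [AVW] is the case where k = 2 and E₂ is the reversal of E₁.

A diameter algorithm returns a pair of vertices. We always write Δ for the distance of this pair, so Δ ≤ D.

### Previous results

**Undirected graphs.** The best bounds I know are those of Kirkpatrick and Vassilevska Williams [KV]. For two modes they obtain:

- D ≤ 3Δ in time Õ(m);
- D ≤ 2.5Δ + 2.5M in time Õ(m√n);
- D ≤ 2Δ + 2M in time Õ(mn^{3/4}).

The last two times assume that the matrix multiplication exponent is ω = 2, and are larger otherwise. They also give near-linear 3-approximations of the diameter for k = 3, and of the radius for every fixed k.

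**Min-diameter.** Dalirrooyfard et al. [D+] obtained factor 3 in time Õ(m√n). Chechik and Zhang [CZ] obtained factor 4 in time Õ(m). In 2026 Kirkpatrick [K] obtained factor 3 in time Õ(m). I know of no smaller factor in subquadratic time for general digraphs.

**Directed 2-mode graphs.** In [KV] the authors decide whether D is finite, and ask for a constant approximation in subquadratic time. The paper [K] is also cited in [KKTV] in connection with multimode distances. The version of [K] available to me states only the factor 3 for min-diameter.

### New results

Fix 0 < ε ≤ 1 and define the nondecreasing function

**g(r) = min{ r, max{εr, M} }.**

Thus 2r + g(r) is at most max{(2+ε)r, 2r+M}, and it never exceeds 3r.

**Theorem 1.** In an undirected 2-mode graph one can find

- (a) a pair with D ≤ 2Δ + g(Δ), in expected time Õ(m/ε);
- (b) a vertex of eccentricity at most 2R + g(R), in deterministic time Õ(m/ε).

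**Theorem 2.** In an undirected 2-mode graph one can find a pair with D ≤ 2Δ + M in expected time Õ(m√n). One can find a pair with D ≤ 2Δ in expected time Õ(m^{3/2}).

**Theorem 3.** In a directed graph with integer weights one can find a pair with D ≤ 2Δ + g(Δ) in expected time

- (a) Õ(m/ε) for min-diameter;
- (b) Õ(m^{3/2}/ε) for arbitrary directed 2-mode graphs.

In this theorem Õ also hides a factor log(nM).

**Theorem 4.** In an undirected k-mode graph one can compute numbers e(v) with e(v) ≤ ecc(v) ≤ 3e(v) for all v, in deterministic time O(k!(m + kn log n)). In particular, the diameter can be 3-approximated in near-linear time for every fixed k.

All outputs are always correct; randomness affects only the running time. No algorithm uses matrix multiplication.

In unweighted graphs, Theorems 1 and 3 with ε = 1/2 give **purely multiplicative 5/2-approximations**. The cases D ≤ 1 and R ≤ 1 can be read off the adjacency lists. If D ≥ 2, any nonadjacent pair lets us assume Δ ≥ 2. Finally, g(r) = r/2 for r ≥ 2.

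When single edges are as heavy as the diameter or radius, Theorems 1 and 3 guarantee only factor 3. The second part of Theorem 2 has no such restriction.

By a reduction in [KV], a purely multiplicative factor below 2 for 2-mode diameter in truly subquadratic time would give a truly subquadratic algorithm for Orthogonal Vectors. They state this as hardness under SETH, whose refutation has since been announced [O]. Nothing here depends on a hardness hypothesis.

### Ideas and credit

Relative to an unknown distant pair (s,t), each vertex of small eccentricity has one of two *types*. This observation appears in [KV] and is developed for min-diameter in [K]. There, types are compared across whole paths of length r, which gives d(s,t) ≤ 3r.

We search from O(1/ε) vertices along each such path. A change of type then occurs across a short gap, which gives d(s,t) ≤ 2r + g(r). This resembles the use of a crossing edge for bichromatic diameter in [DVVW], except that our two classes are unknown. The remaining work is to find few paths along which the type must change. Other borrowed ideas are credited where they are used.

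## 2. Two tools

A *search* from a vertex or a vertex set runs Dijkstra's algorithm in each mode, in both directions if the graph is directed. It takes time O(m + kn log n).

**Lemma 5 (chains).** Given a single-mode path of length at most r < ∞, one can select in linear time O(1/ε) of its vertices, including both ends, so that the subpath between consecutive selected vertices has length at most g(r).

*Proof.* If g(r) = r, select the two ends. Otherwise r > 0 and g(r) = max{εr, M}. Group the vertices by the value of ⌊ℓ/(εr)⌋, where ℓ is the length of the path up to that vertex. There are at most 1/ε + 1 groups, each contiguous. Select the first and last vertex of each group. Consecutive selected vertices either lie in one group or are joined by one edge. ∎

We call the selected sequence a *chain*, and each consecutive pair in it a *link*.

**Lemma 6 (sampling).** Give the vertices positive weights with total W. Draw a set H by taking ⌈√W⌉ independent samples, with probabilities proportional to weight. Call a set *heavy* if its weight exceeds 3√W ln n. For any fixed family of at most 2n heavy sets, H meets all of them with probability at least 1/2.

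*Proof.* A heavy set is missed with probability at most exp(−3 ln n) = n⁻³. Take a union bound. ∎

## 3. Two undirected modes in near-linear time

Let χ(u,v) = 1 if d₁(u,v) ≤ d₂(u,v), and χ(u,v) = 2 otherwise. This is a symmetric colouring of all pairs, including those with u = v. Mode χ(u,v) attains d(u,v).

A set Q *dominates in colour i* if every v ∈ V has some q ∈ Q with χ(q,v) = i. Dominating sets of logarithmic size in 2-coloured complete graphs are classical [EFGS]. We need to find one using few searches.

**Lemma 7.** With O(log n) searches in expectation, one can find a set Q of expected size O(log n) that dominates in one of the two colours.

*Proof.* Start with Q empty. Let Uᵢ be the set of vertices not yet dominated in colour i. While U₁ and U₂ are both nonempty, choose a ∈ U₁ and b ∈ U₂ independently and uniformly. Search from both and add both to Q.

Let p be the fraction of pairs in U₁ × U₂ that have colour 1. A vertex u can stay in U₁ only if χ(u,b) = 2. The number of such u depends only on b and has mean (1−p)|U₁|. A vertex u can stay in U₂ only if χ(a,u) = 1. The number of such u depends only on a and has mean p|U₂|.

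By independence, a round multiplies |U₁||U₂| by at most p(1−p) ≤ 1/4 in expectation. So the process continues past round j with probability at most n²/4ʲ. ∎

### Proof of Theorem 1(a)

The algorithm is as follows.

1. Search from any vertex z and let r = ecc(z). If r = ∞, return a pair at infinite distance.
2. Find Q by Lemma 7.
3. For each q ∈ Q, take a chain on a single-mode path of length d(z,q) ≤ r from z to q. Let P be the union of these chains.
4. Search from every vertex of P and return the most distant pair found.

This takes O(ε⁻¹ log n) searches in expectation. We have Δ = max_{p∈P} ecc(p) ≥ r, and we may assume that Δ is finite.

Fix any s,t ∈ V. For p ∈ P put σ(p) = χ(p,s) and τ(p) = χ(p,t). Then p is within Δ of s in mode σ(p), and within Δ of t in mode τ(p). If σ(p) = τ(p) for some p, then d(s,t) ≤ 2Δ. So assume that σ(p) ≠ τ(p) for all p ∈ P.

Suppose Q dominates in colour i. Then some q ∈ Q has σ(q) = i. Also some q′ ∈ Q has τ(q′) = i, and hence σ(q′) ≠ i. All chains start at z, so some link {p,p′} has σ(p) ≠ σ(p′).

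Let j be the mode of this link. Name its ends so that σ(p) = j. Then τ(p′) = j, and

d_j(s,t) ≤ d_j(s,p) + d_j(p,p′) + d_j(p′,t) ≤ 2Δ + g(r) ≤ 2Δ + g(Δ). ∎

### Proof of Theorem 1(b)

Take any vertex x, and a vertex y with d(x,y) = ecc(x). Choose w to minimize r = max{d(x,w), d(y,w)}. Then r ≤ R. If r = ∞, return x.

Otherwise take chains on shortest single-mode paths from x to w and from y to w. Search from all chain vertices and return one of least eccentricity. This takes O(1/ε) searches.

For the analysis, assume R is finite and let ecc(c) = R. Put σ(v) = χ(c,v), so that v is within R of c in mode σ(v). If σ(x) = σ(y), then ecc(x) = d(x,y) ≤ 2R.

Otherwise some link {p,p′}, of mode j say, has σ(p) = j and σ(p′) = 3−j. Then

d_j(p′,c) ≤ R + g(R) and d_{3−j}(p′,c) ≤ R.

So p′ reaches each vertex v through c, in mode σ(v), within distance 2R + g(R). ∎

## 4. Factor exactly 2: proof of Theorem 2

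Let μ ∈ {M,0} be the permitted additive error. The sampling scheme follows [RV] and [KV]. The new point is that one nearby searched vertex for each endpoint, in opposite modes, is enough. This lets us replace matrix multiplication by sorting.

For X ⊆ V write δᵢ(v) = dᵢ(v,X).

**Lemma 8.** Given a nonempty set X, one can find in time Õ(m|X|) a pair whose distance is at least

d(a,b) − 2 max{δ₁(a), δ₂(b)}

for all a,b with δ₁(a) and δ₂(b) finite.

*Proof.* Search from every vertex of X. Let xᵢ(v) be a vertex of X nearest to v in mode i. For a,b as in the statement, put

L(a,b) = min{ d₁(x₁(a),b) − δ₁(a), d₂(x₂(b),a) − δ₂(b) }.

The triangle inequality in each mode gives

d(a,b) − 2 max{δ₁(a), δ₂(b)} ≤ L(a,b) ≤ d(a,b).

It therefore suffices to maximize L.

Fix x,y ∈ X. Let A_x be the set of eligible a with x₁(a) = x, and B_y the set of eligible b with x₂(b) = y. Assign the keys

α(a) = d₂(y,a) + δ₁(a),  β(b) = d₁(x,b) + δ₂(b).

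On A_x × B_y we have L(a,b) = min{α(a), β(b)} − δ₁(a) − δ₂(b).

Scan the disjoint union of A_x and B_y in order of decreasing key. Pair each element with the earlier element of the other set that has the least δ-value, if there is one. One of these pairs maximizes L on A_x × B_y.

The sets A_x are disjoint, as are the sets B_y. So the scans for all x,y take time O(n|X| log n). ∎

**Algorithm.** If μ = M, give every vertex weight 1. If μ = 0, give each vertex weight 1 plus its total degree. The total weight W is n or O(m), respectively.

Draw H as in Lemma 6, and put

hᵢ(v) = dᵢ(v,H),  Nᵢ(v) = {u : dᵢ(v,u) < hᵢ(v)}.

Choose z₁ to maximize h₁, z₂ to maximize h₂, and z₀ to maximize min{h₁,h₂}. If any of the six sets Nᵢ(z_j) is heavy, draw H again.

Let X be the union of H and these six sets. If μ = 0, also add all neighbours of the six sets. Return the most distant of the pair from Lemma 8 and the pairs found by searches from z₀, z₁, z₂.

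**Running time.** For each v and i, order V by mode-i distance from v and take the shortest heavy prefix, if one exists. With probability at least 1/2, H meets all these prefixes. In that case no Nᵢ(v) is heavy. So the expected number of draws is at most 2. We have |X| = O(√W log n), which gives both time bounds.

**Correctness.** Assume Δ is finite, and put h = (Δ+μ)/2. Say that v is *i-covered* if δᵢ(v) ≤ h.

*Claim.* If z ∈ {z₀,z₁,z₂}, hᵢ(z) > h and dᵢ(z,v) ≤ Δ, then v is i-covered.

All vertices within h of z in mode i lie in Nᵢ(z) ⊆ X, so we may assume dᵢ(z,v) > h. On a shortest mode-i path from z to v, let u be the last vertex within h of z, and let u′ be its successor. Then dᵢ(u′,v) < Δ − h.

- If μ = 0, then u′ ∈ X and Δ − h = h.
- If μ = M, then u ∈ X and dᵢ(u,v) < Δ − h + M = h.

This proves the claim.

Now let d(s,t) = D, and assume D > 2Δ. Each z_j is within Δ of both s and t, necessarily in different modes. We show that one of s,t is 1-covered and the other is 2-covered.

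If h₁(z₀) and h₂(z₀) both exceed h, this follows from the claim applied to z₀ in both modes.

Otherwise every vertex is covered in at least one mode, since H ⊆ X. The assertion can then fail only if there is a mode i in which neither s nor t is covered. In that case hᵢ(zᵢ) ≥ hᵢ(s) > h. But zᵢ is within Δ of one of s,t in mode i, which contradicts the claim.

Lemma 8 now gives Δ ≥ D − 2h, that is, D ≤ 2Δ + μ. ∎

## 5. Directed graphs: proof of Theorem 3

Fix an integer r ≥ 0. Call an ordered pair (u,v) *far* if d(u,v) > r, and *critical* if d(u,v) > 2r + g(r). We construct a test that returns either a far pair or nothing, and that returns a pair whenever a critical pair exists.

Such a test suffices. If it returns a pair at r = nM, that pair has infinite distance. Otherwise run a binary search that maintains integers ℓ < r, a pair at distance greater than ℓ, and the fact that the test returned nothing at r. Start with ℓ = −1 and r = nM. When r = ℓ+1, we have Δ ≥ r and D ≤ 2r + g(r) ≤ 2Δ + g(Δ).

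The test uses balanced pivots as in [D+], padding as in [CZ, K], and propagation of types as in [K].

### 5.1 Arrows and types

Write

**u → v if d₁(u,v) ≤ r or d₂(v,u) ≤ r.**

Note the reversal in mode 2. For min-diameter, u → v simply means d₁(u,v) ≤ r. Two facts are immediate.

- **(A1)** An arrow u → v is witnessed by a single-mode path of length at most r. Every vertex w on that path satisfies u → w → v.
- **(A2)** If d(u,v) ≤ r, then a shortest single-mode path from u to v witnesses u → v or v → u.

Let ρ(u,v) be the least number of arrows in a sequence leading from u to v. Extend ρ to sets by taking minima. With K successive multi-source searches we can compute all values ρ ≤ K from a given set, or to it, together with witnessing paths.

Fix a critical pair (s,t). Call v *tame* if d(s,v) ≤ r and d(v,t) ≤ r. No mode i has both dᵢ(s,v) ≤ r and dᵢ(v,t) ≤ r. Hence a tame vertex has exactly one of two types:

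- *late*: d₁(s,v) ≤ r and d₂(v,t) ≤ r, while d₂(s,v) > r and d₁(v,t) > r;
- *early*: the same with the two modes exchanged.

**Lemma 9.** Suppose u → v and u is late. If every vertex of a chain on a witnessing path is tame, then v is late.

*Proof.* Otherwise, reading the chain from u to v, some late p is followed by an early p′. If the path has mode 1, then

d₁(s,t) ≤ d₁(s,p) + d₁(p,p′) + d₁(p′,t) ≤ 2r + g(r).

If it has mode 2, it runs from v to u, and

d₂(s,t) ≤ d₂(s,p′) + d₂(p′,p) + d₂(p,t) ≤ 2r + g(r).

Both contradict criticality. ∎

### 5.2 The recursion

A call Solve(G′,U,K) receives an induced subgraph G′, a set U of candidate endpoints in G′, and an integer K. **Within a call, all distances, arrows and searches refer to G′.** The letters n and m keep their original values. Put

I = {v : ρ(U,v) ≤ K and ρ(v,U) ≤ K}.

We will prove two properties of every call.

- **Soundness.** Any returned pair lies in I × I and is far in G′.
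- **Completeness.** If U × U contains a pair that is critical in G′, the call returns a pair.

To *probe* v ∈ I, search from v. If (u,v) or (v,u) is far for some u ∈ I, return that pair and end the call. Otherwise the probe *passes*, and v is tame for every critical pair in U × U.

**Solve(G′,U,K):**

1. If |U| ≤ 1, return nothing.
2. Choose x ∈ U uniformly and probe it. Put

   U⁻ = {u ∈ U : ρ(x,u) > K−2},  U⁺ = {u ∈ U : ρ(u,x) > K−2}.

   Repeat this step until both sets have size at most 7|U|/8.
3. Run the procedure of Lemma 10 below. Then run it again with the two modes exchanged.
4. Put V⁻ = {v ∈ I : not x → v} and V⁺ = {v ∈ I : not v → x}. Call Solve(G′[V⁻],U⁻,K−4) and Solve(G′[V⁺],U⁺,K−4). Return any pair that they return.

The test is the call on the whole graph with U = V and K = 4⌈log_{8/7} n⌉ + 4. The recursion has depth O(log n), and K ≥ 4 in every call with |U| ≥ 2. In particular U⁻ ⊆ V⁻ and U⁺ ⊆ V⁺.

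For the analysis, fix a tournament on U. Let u *beat* v whenever u → v holds and v → u does not, and orient all other pairs arbitrarily. By (A2):

- **(A3)** If a probe of z ∈ U passes, then z → u for every u that z beats, and u → z for every u that beats z.

### 5.3 Eliminating candidates near the pivot

**Lemma 10.** Let F = {u ∈ U : ρ(x,u) ≤ K−2}. There is a procedure that returns pairs only through probes and has the following property. If all its probes pass, then s,t ∉ F for every critical pair (s,t) ∈ U × U for which x is late.

Its expected cost is that of Õ(1/ε) searches for min-diameter, and Õ(√m/ε) searches in general.

*Proof.* Call v *traceable* if ρ(x,v) ≤ K−1 and ρ(v,U) ≤ 1. Every vertex of F is traceable. To *trace* v, take a sequence of at most K−1 arrows from x to v. Probe v and all vertices of a chain on each witnessing path. This takes O(K/ε) probes.

These probes are legal. By (A1), each probed vertex w has ρ(x,w) ≤ K−1 and ρ(w,v) ≤ K−1, so w ∈ I.

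For correctness, assume that all probes pass, and fix a critical pair (s,t) ∈ U × U for which x is late. By Lemma 9, **every traced vertex is late**.

*Min-diameter.* Start with Z = F. While Z is nonempty, choose z ∈ Z uniformly, trace it, and delete from Z every u with z → u.

By (A3), only vertices that beat z survive a round. Their expected number is less than |Z|/2, so the expected number of rounds is O(log n).

Here d₂(u,v) = d₁(v,u), so a late vertex z has d₁(z,s) > r and d₁(z,t) > r. Thus neither s nor t is ever deleted. Since Z ends empty, s,t ∉ F.

*General case.* We first give a procedure that ensures s ∉ F. Put

A = {v : ρ(x,v) ≤ K−1},  N(u) = {v ∈ A : d₂(u,v) ≤ r} for u ∈ F.

Every v ∈ N(u) is traceable, because v → u.

Give each vertex weight 1 plus its mode-2 outdegree, and draw H as in Lemma 6. A search into H ∩ A determines which of the following cases holds.

**Case 1: H meets N(u) for every u ∈ F.** Trace every vertex of H ∩ ⋃_{u∈F} N(u). This set is found by a search from F. If s were in F, some late vertex h would have d₂(s,h) ≤ r, which is impossible.

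**Case 2: H misses N(a) for some a ∈ F.** Choose such an a. If N(a) is heavy, draw H again and redo the case distinction. By Lemma 6, each draw leads to a redraw with probability at most 1/2.

Otherwise trace a. Then probe every vertex of I that lies in N(a) or is a mode-2 out-neighbour of N(a). There are O(√m log n) such vertices.

Suppose s ∈ F. Since a is late, there is a mode-2 path of length at most r from a to t. We show by induction along this path that all its vertices are probed and lie in N(a).

This holds for a. Let v be a vertex of the path whose predecessor lies in N(a). By (A1) we have t → v → a, so v ∈ I. Hence v is probed, and is tame. Since d₂(v,t) ≤ r, it is late. Therefore s → v, and

ρ(x,v) ≤ ρ(x,s) + 1 ≤ K−1.

So v ∈ A. As d₂(a,v) ≤ r, we get v ∈ N(a), which completes the induction.

In particular t is probed and tame, so d(s,t) ≤ r. This is a contradiction, so s ∉ F.

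To ensure t ∉ F, run the same procedure after exchanging the modes *and* reversing all edges. This transformation preserves arrows, and hence I and F. It turns (s,t) into the critical pair (t,s), for which x is still late. Any far pair found is reversed before it is returned.

Altogether we use O(√m) traces, O(√m log n) further probes, and O(K) other searches in expectation. ∎

The two cases above adapt the sampling of crossing edges used for directed bichromatic diameter in [DVVW].

### 5.4 Analysis of Solve

We prove soundness and completeness by induction on |U|. Both are trivial for |U| ≤ 1.

**Soundness.** Pairs returned by probes are sound by definition. Suppose the call on G′[V⁻] returns (a,b). Arrows of a subgraph are also arrows of G′. By induction, therefore, both v = a and v = b satisfy

ρ(U⁻,v) ≤ K−4 and ρ(v,U⁻) ≤ K−4.

In particular a,b ∈ I.

Suppose that d(a,b) ≤ r in G′, and let w be any vertex of a shortest single-mode path from a to b. By (A1) and (A2),

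ρ(U⁻,w) ≤ K−3 and ρ(w,U⁻) ≤ K−3.

So w ∈ I. Moreover, x → w would give ρ(x,U⁻) ≤ K−2, contrary to the definition of U⁻. Thus the entire path lies in V⁻. This contradicts the fact that (a,b) is far in G′[V⁻].

The argument for V⁺ is symmetric.

**Completeness.** Let (s,t) ∈ U × U be critical, and suppose that all probes in steps 2 and 3 pass. Then x is tame.

If x is late, Lemma 10 gives s,t ∈ U⁻. Exchanging the modes preserves d and I, reverses all arrows, and exchanges early with late. So if x is early, the second run in step 3 gives s,t ∈ U⁺.

Distances do not decrease in a subgraph. Hence (s,t) is critical in one of the two recursive calls, and that call returns a pair.

**Running time.** First consider step 2. Suppose p ≥ 1 vertices are each beaten by more than 7|U|/8 vertices. Each of them beats fewer than |U|/8 − 1 vertices, while one of them beats at least (p−1)/2. Hence p < |U|/4. Likewise, fewer than |U|/4 vertices beat more than 7|U|/8 vertices.

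If the probe of x passes, then by (A3) all of U⁻ beats x, and x beats all of U⁺. So step 2 takes at most two attempts in expectation, each costing O(K) searches.

Since the probe of x passed, (A2) shows that **V⁻ and V⁺ are disjoint**. The graphs at any one depth of the recursion are therefore vertex-disjoint. One search in each of them takes time Õ(m) in total.

There are O(log n) depths. By Lemma 10, the expected time is Õ(m/ε) for min-diameter and Õ(m^{3/2}/ε) in general. This proves Theorem 3. ∎

## 6. Any number of undirected modes: proof of Theorem 4

We branch over modes, as the radius algorithm of [KV] does. A farthest-point rule makes a single recursion tree serve all vertices and all distance scales.

A node of the tree has a set C ⊆ {1,…,k} and a pivot pᵢ for each i ∈ C. At the root, C is empty. At each node:

1. Choose y ∈ V to maximize min_{i∈C} dᵢ(pᵢ,y). At the root, choose any y.
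2. Search from y and add it to a global set Y.
3. For each i ∉ C, create a child with the set C ∪ {i}, the existing pivots, and pᵢ = y.

Output e(v) = max_{y∈Y} d(v,y).

The tree has Σ_{j=0}^{k} k!/(k−j)! < 3·k! nodes. Each node costs one search and O(kn) further time, which gives the stated bound. Clearly e(v) ≤ ecc(v).

Fix v, put r = e(v), and suppose that d(v,t) > 3r for some t. Call a node *consistent* if dᵢ(v,pᵢ) ≤ r for all i ∈ C. The root is consistent. Take a deepest consistent node, and let y be the vertex chosen there.

For every i ∈ C we have

dᵢ(pᵢ,t) ≥ dᵢ(v,t) − r > 2r.

By the choice of y, also dᵢ(pᵢ,y) > 2r for every i ∈ C. Hence dᵢ(v,y) > r for every i ∈ C.

But y ∈ Y, so d_j(v,y) ≤ r for some mode j, and this j is not in C. The child with p_j = y is then consistent, which is a contradiction. Therefore ecc(v) ≤ 3e(v). ∎

## References

[AVW] A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016.

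[CZ] S. Chechik, T. Zhang. Constant approximation of min-distances in near-linear time. FOCS 2022.

[D+] M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, N. Wein, Y. Xu, Y. Yu. Approximation algorithms for min-distance problems. ICALP 2019.

[DVVW] M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, N. Wein. Tight approximation algorithms for bichromatic graph diameter and related problems. ICALP 2019. arXiv:1904.11601.

[EFGS] P. Erdős, R. Faudree, A. Gyárfás, R. Schelp. Domination in colored complete graphs. J. Graph Theory 13 (1989), 713–718.

[K] Y. Kirkpatrick. Improved approximation of min-distances in near-linear time. arXiv:2607.09588, 2026.

[KKTV] Y. Kirkpatrick, J. Kuszmaul, M. Temirzinova, V. Vassilevska Williams. When shall we k meet again? Tight algorithms for diameter and radius under the meet distance. arXiv:2609.22569, 2026.

[KV] Y. Kirkpatrick, V. Vassilevska Williams. Shortest paths in multimode graphs. MFCS 2025. arXiv:2506.22261.

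[O] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[RV] L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
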